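\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\D}{\mathbf{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inv}{[\Sigma^{-1}]}
\newcommand{\SH}{\mathrm{SH}}
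\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oH}{\mathrm{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\chr}{char}

\title{Sharp categorical concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khan and Ravi gave a sufficient condition for sheaves on an algebraic stack to be concentrated in a closed substack once first Chern classes are inverted.
We prove concentration for Euler classes of vector bundles, with arbitrary stabilizers and without orientations, under a weaker condition which is optimal in this generality.
For stacks with affine stabilizers over any field, we find the necessary and sufficient condition in each of the standard theories, from ordinary cohomology to the motivic sphere.
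We also give a criterion for inverting arbitrary cohomology classes.
\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

\subsection{Concentration}

Let $k$ be a field and $\D$ a topological weave, i.e., a six functor formalism with localization and homotopy invariance.
Examples are Betti, \'etale, $\ell$-adic and motivic sheaves, the stable motivic homotopy category $\SH$, and modules over $\KGL$ or $\MGL$.
By default these are defined on stacks by lisse extension \cite{Lisse}.
The last three also have \emph{genuine} versions, defined on the scalloped stacks of \cite{Sixstack}.

Let $\Sigma$ be a set of vector bundles on a stack $X$, and let $\D(X)\inv$ be obtained from $\D(X)$ by inverting their Euler classes.
We say that \emph{concentration holds} for a closed immersion $i : Z \to X$ if
\[ i_* : \D(Z)\inv \to \D(X)\inv \]
is an equivalence.
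The main theorem of Khan and Ravi \cite[Thm.~B]{KR} establishes this under the following assumptions: $\D$ is oriented and satisfies a form of the projective bundle formula, $X$ has affine stabilizers, $\Sigma$ consists of line bundles, and at each geometric point $x \notin Z$ some member of $\Sigma$ is trivial on $B\Aut(x)$.

We remove the first three assumptions and weaken the fourth.
For a class $\cT$ of algebraic groups, which we call \emph{test groups}, consider the condition:
\begin{enumerate}[label={$(\mathrm{L}_\cT)$}]
\item For every geometric point $x$ of $X \smallsetminus Z$ and every closed subgroup $H \subseteq \Aut(x)$ belonging to $\cT$, there is an $E \in \Sigma$ with $E_x^H \neq 0$.
\end{enumerate}
We call an algebraic group, affine or not, \emph{linearly reductive} if its finite-dimensional representations are semisimple.
Then we have (see Theorem~\ref{thm:acyclic} and Proposition~\ref{prop:genuine}):

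\begin{thmX}[Concentration on stacks]\label{thm:A}
Let $\D$ be any topological weave, $X$ a stack with arbitrary stabilizers, $\Sigma$ a set of vector bundles on $X$, and $\cT$ the class of linearly reductive groups.
If $(\mathrm{L}_\cT)$ holds, then concentration holds.
For the genuine weave $\SH$, the converse is also true.
\end{thmX}

The first assertion is valid over any noetherian base.
It applies for instance to genuine $\MGL$-modules, where the projective bundle axiom of \cite{KR} is not known.
For group actions we get (see \S\ref{ssec:equi}):

\begin{corX}[Equivariant concentration]\label{cor:B}
Let an affine linearly reductive $k$-group $G$ act on a stack $X$, and let $\Sigma$ consist of the representations $V$ with $V^G = 0$.
Let $Z$ be an invariant closed substack containing every geometric point $x$ at which $\Aut_{[X/G]}(x) \to G_x$ is a quotient map.
Then concentration holds for $[Z/G] \to [X/G]$, in every topological weave defined on these stacks.
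\end{corX}

\subsection{The sharp criterion}

A particular weave may need fewer test groups.
For a prime $\ell$, call a group \emph{$\ell$-toral} if it is linearly reductive and is an extension of a finite group scheme of $\ell$-power order by a torus.
Our main result determines when concentration holds in each of the standard theories (see Theorem~\ref{thm:oriented}, Proposition~\ref{prop:essential} and Theorem~\ref{thm:sphere}):

\begin{thmX}[Sharp concentration]\label{thm:C}
Let $X$ be a stack with affine stabilizers over any field $k$, and $\Sigma$ a set of vector bundles on $X$.
For each weave below, concentration holds \emph{if and only if} $(\mathrm{L}_\cT)$ holds for the indicated class $\cT$.
Here $T$ ranges over tori and $\ell$ over primes, including $\chr(k)$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.42\textwidth}p{0.45\textwidth}}
\hline
Weave & Test groups\\
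\hline
Betti, \'etale, adic or motivic sheaves with coefficient ring $\Lambda \ne 0$ & $\mu_\ell^r$ for $\ell \notin \Lambda^\times$, together with $T$ if $\Lambda \otimes \Q \ne 0$\\
$\KGL$-modules & $T \times \mu_{\ell^a}$\\
$\MGL$-modules & $T \times \mu_{\ell^{a_1}} \times \cdots \times \mu_{\ell^{a_r}}$\\
$\SH$ & $\ell$-toral groups\\
Genuine $\KGL$-modules & $T \times \mu_n$\\
Genuine $\SH$ & linearly reductive groups\\
\hline
\end{tabular}
\end{center}
\end{thmX}

Thus the condition of \cite{KR} is not necessary, even for line bundles.
For example, let $\chi$ be the tautological character of $\mu_n$.
Inverting $c_1(\chi^2)$ kills $\D(B\mu_4)$ for integral motives, but not for $\KGL$-modules.
Inverting $c_1(\chi^2)$ and $c_1(\chi^3)$ kills $\D(B\mu_6)$ for $\SH$, but not for genuine $\SH$.

The first row gives a sharp form of Smith theory on stacks (see \S\ref{ssec:smith}).
The case $r=1$ of the ``if'' direction, for torsion Betti and \'etale sheaves, is \cite[Cor.~F]{KR}.

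\begin{corX}[Smith concentration]\label{cor:D}
Let $G = \mu_\ell^r$, $r \ge 1$, act on a stack $X$ with affine stabilizers, and let $\Sigma$ be its set of nontrivial characters.
Let $\D$ be as in the first row, with $\ell \notin \Lambda^\times$.
For an invariant closed substack $Z$, concentration holds for $[Z/G] \to [X/G]$ if and only if $Z$ contains all homotopy fixed points, i.e., all geometric points $x$ at which $\Aut_{[X/G]}(x) \to G_x$ has a group-theoretic section.
\end{corX}

\subsection{Arbitrary cohomology classes}

The classical theorem for compact Lie groups allows any set of cohomology classes to be inverted \cite[\S 3.2, Thm.~III.1]{Hsiang}.
We prove its analogue for stacks (see Sect.~\ref{sec:arbitrary}):

\begin{thmX}\label{thm:E}
Let $k$ be perfect and $R \in \SH(k)$ an $\mathcal{E}_\infty$-ring which is oriented, or in which the exponential characteristic is invertible.
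Let $\D$ be the weave of $R$-modules, $X$ a stack with affine stabilizers, and $\Sigma$ any set of homogeneous elements of $R^{*,*}(X)$.
The following are equivalent:
\begin{enumerate}
\item Concentration holds for $Z \to X$.
\item $R^{*,*}(\cG_x)\inv = 0$ for the residual gerbe $\cG_x$ of every point $x \notin Z$.
\end{enumerate}
If $R$ is oriented, they are also equivalent to:
\begin{enumerate}[resume]
\item $R^{*,*}(BA)\inv = 0$ for every field-valued point $x \notin Z$ and every diagonalizable subgroup $A \subseteq \Aut(x)$.
\end{enumerate}
\end{thmX}

Unlike Theorem~\ref{thm:A}, Theorems~\ref{thm:C} and~\ref{thm:E} keep the affineness assumption of \cite{KR}.
We do not know whether it can be dropped in general, nor whether the assumptions on $k$ and $R$ in Theorem~\ref{thm:E} are needed.

\subsection{Earlier work}

The closest results known to us are the following.
\begin{enumerate}[label=(\alph*)]
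\item \emph{Line bundles on stacks.}
The theorem of \cite{KR} categorifies that of \cite{AKLPR} on Borel--Moore homology.
We borrow from these papers the reduction to diagonalizable stabilizers by flag bundles and generic slices, and the gluing of null-homotopies along a stratification.
\item \emph{Euler classes of representations.}
Haution \cite[Thms.~2, 5]{Haution} proved the analogue of Corollary~\ref{cor:B} for $G$-quasi-projective schemes, in genuine $\SH$ and in Borel-type cohomology, by constructing nowhere vanishing equivariant sections.
He also showed that oriented Borel-type theories localize to zero unless $G$ is of multiplicative type.
\item \emph{Finite and compact groups.}
The role of elementary abelian subgroups goes back to Quillen \cite{Quillen}, whose theorem essentially gives the Betti case of Theorem~\ref{thm:C}.
See \cite{IZ} for \'etale cohomology of quotient stacks, and \cite{Totaro} for Yagita's version for Chow rings of finite groups.
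For finite groups acting on spaces, the other classes in our table correspond to the \emph{derived defect bases} computed by Mathew--Naumann--Noel \cite{MNN}, building on Segal and Hopkins--Kuhn--Ravenel.
Their characterization by nilpotence of Euler classes is the model for Definition~\ref{defn:essential}.
\end{enumerate}

\subsection{Conventions and notation}

In Sect.~\ref{sec:setup} and \S\ref{ssec:acyclic} the base $k$ is a noetherian ring; afterwards it is a field.
A \emph{stack} is a quasi-separated algebraic stack of finite type over $k$.
Derived and non-reduced structures are invisible to $\D$ by localization, so we give locally closed substacks their reduced structure.
Groups are group schemes of finite type over a field, and need not be smooth.
We write $U = X \smallsetminus Z$; the proofs only require $U$, and not $X$, to be quasi-compact.

\section{Categorical setup}\label{sec:setup}

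\subsection{Weaves}

We refer to \cite[\S 1]{KR} for a summary of the axioms.
We assume that $\D$ is defined on every stack that is quasi-projective over one on which it is defined.
We use the base change and projection formulas, the localization triangle, homotopy invariance for affine bundles (torsors under vector bundles), and the left adjoint $f_\sharp = f_!(- \otimes f^!\un)$ of $f^*$ for $f$ smooth and representable.

For a vector bundle $E$ on $Y$, let $q : E^\circ \to Y$ be the complement of the zero section.
The \emph{Euler class} is the morphism
\[ e(E) : \un \to \Th(E) := \Cofib(q_\sharp \un \to \un). \]
Its target is $\otimes$-invertible.
It is compatible with inverse image, satisfies $e(E \oplus E') \simeq e(E) \otimes e(E')$, and is null if $E$ has a nowhere vanishing section.
If $\D$ is oriented, it is the top Chern class.

Following \cite{KR}, we say that $\D$ satisfies (PB2) if $\un \to p_*\un$ has a retraction for every projective bundle $p$.
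This holds for oriented lisse-extended weaves and for genuine $\KGL$-modules \cite[\S 1.2]{KR}.

The lisse extension of $\SH$ and both genuine weaves above also make sense without finite type hypotheses, with inverse images along all morphisms.
The former satisfies descent along smooth morphisms with Nisnevich-local sections \cite{Lisse}.

\subsection{\texorpdfstring{$\Sigma$}{Sigma}-localization}

In this section $\Sigma$ is any set of morphisms $\un \to P$ in $\D(X)$ with $\otimes$-invertible targets.
We keep the notation $\Sigma$ for its inverse image on a stack $Y$ over $X$.
The localization $L_\Sigma : \D(Y) \to \D(Y)\inv$ is the Verdier quotient by the thick $\otimes$-ideal generated by the cofibres of the members of $\Sigma$.
We call $Y$ \emph{acyclic} if $\D(Y)\inv = 0$.
A \emph{monomial} is a finite tensor product of members of $\Sigma$, repetitions allowed.

\begin{lem}\label{lem:monomial}
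We have $L_\Sigma \cF = 0$ if and only if $s \otimes \id_\cF$ is null for some monomial $s$.
In particular, $Y$ is acyclic if and only if some monomial is null on $Y$.
\end{lem}
\begin{proof}
By \cite[Thm.~2.15]{Balmer}, the thick $\otimes$-ideal generated by $\Cofib(s)$ consists of the objects on which $s$ is $\otimes$-nilpotent.
By this and the octahedral axiom, the kernel of $L_\Sigma$ is the filtered union of these ideals over all monomials $s$.
\end{proof}

Hence $f^*$ preserves the kernel of $L_\Sigma$, and so does $f_!$ by the projection formula.

\begin{lem}\label{lem:conc}
Concentration holds for $i : Z \to X$ if and only if $U$ is acyclic.
\end{lem}
\begin{proof}
Let $j : U \to X$ be the inclusion.
The functors $i^*$, $i_*$, $j_!$, $j^*$ descend to the localizations, and $i^*i_* \simeq \id$.
If $U$ is acyclic, then $\id \to i_*i^*$ becomes invertible, since its fibre is $j_!j^*$.
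If $i_*$ is essentially surjective after localization, then $L_\Sigma \un_U = 0$, since $j^*i_* = 0$.
\end{proof}

\subsection{Covers}

A finite family of representable morphisms $f_\alpha : Y_\alpha \to Y$ is a \emph{cover} if $\un_Y$ lies in the thick $\otimes$-ideal generated by the images of the functors $f_{\alpha,!}$.
Covers are stable under base change.
If every $Y_\alpha$ is acyclic, then so is $Y$.

\begin{lem}\label{lem:covers}
The following are covers:
\begin{enumerate}
\item a finite jointly surjective family of immersions;
\item an affine bundle;
\item a projective bundle, if $\D$ satisfies \textup{(PB2)};
\item a family $(E_j^\circ \to Y)_j$, where $\bigotimes_j e(E_j)$ is null.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), every nonempty closed substack has a nonempty open contained in some $Y_\alpha$, so noetherian induction and the localization triangle apply.
In (ii) we have $f_\sharp \un \simeq \un$, and (iii) is immediate.
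For (iv), apply Lemma~\ref{lem:monomial} to the set $\{e(E_j)\}$.
\end{proof}

We call a stack $Y$ over $X$ \emph{persistent} if it is integral and none of its nonempty opens is acyclic.
To \emph{shrink} $Y$ is to replace it by a nonempty open; this preserves persistence.

\begin{lem}\label{lem:persist}\leavevmode
\begin{enumerate}
\item A stack which is not acyclic has a persistent closed substack.
\item Let $Y' \to Y$ be a morphism with $Y$ integral.
Either $Y'$ is acyclic over some nonempty open of $Y$, or it has a persistent closed substack dominating $Y$.
\item If $Y$ is persistent and $(Y_\alpha \to Y)$ is a cover, then some $Y_\alpha$ has a persistent closed substack dominating $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
For (ii), call a substack of $Y'$ negligible if it is acyclic over some nonempty open of $Y$.
A finite union of negligible substacks is negligible by Lemma~\ref{lem:covers}(i).
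If $Y'$ is not negligible, choose a minimal closed substack $C$ which is not.
Then $C$ is irreducible and dominates $Y$.
No nonempty open of $C$ is acyclic, since its complement is negligible.
The proof of (i) is the same, with ``acyclic'' for ``negligible'', and (iii) follows from (ii).
\end{proof}

\section{Concentration}

\subsection{Acyclicity}\label{ssec:acyclic}

Let $\Sigma$ be a set of vector bundles, identified with their Euler classes.
By Lemma~\ref{lem:conc}, the first part of Theorem~\ref{thm:A} amounts to:

\begin{thm}\label{thm:acyclic}
If $(\mathrm{L}_\cT)$ holds for the class of linearly reductive groups, then $U$ is acyclic.
\end{thm}

Let $Y$ be an integral stack.
After shrinking, $Y$ is a gerbe over an integral affine scheme $W$, and $Y \to W$ is smooth \cite[Tags 06RC, 0DN8]{Stacks}.
Let $K$ be the function field of $W$.
The generic fibre $Y_K$ is the residual gerbe at the generic point, and $Y_{\overline K} \simeq BG_Y$ for a $\overline K$-group $G_Y$, the \emph{generic stabilizer}.
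A representable morphism $Y \to U$ embeds $G_Y$ as a closed subgroup of the stabilizer of a geometric point of $U$.

\begin{lem}\label{lem:generic}
Let $Y$ be an integral stack.
\begin{enumerate}
\item If $E$ is a vector bundle with $E^{G_Y} \neq 0$, then $e(E)$ is null on a nonempty open.
In particular, if $Y$ is persistent, then $E^{G_Y} = 0$ for all $E \in \Sigma$.
\item If $G_Y$ is not linearly reductive, then after shrinking there is an affine bundle $Y' \to Y$ with the following property: for every geometric point $y'$ of $Y'$ with image $y$ in $Y_K$, we have $\Aut(y') \subsetneq \Aut(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Flat base change gives $\oH^0(Y, E) \otimes_{\cO(W)} \overline K \simeq E^{G_Y}$.
So $E$ has a section which is nonzero at the generic point, hence nowhere zero on a nonempty open.

(ii) There is a finite-dimensional representation $V$ with $\oH^1(BG_Y, V) \ne 0$.
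It descends to a vector bundle on $Y_{K'}$ for a finite extension $K'/K$.
The direct image of the latter is a vector bundle $V'$ on $Y_K$ with $\oH^1(Y_K, V') \ne 0$.
Choose a nontrivial $V'$-torsor and spread it out to an affine bundle $Y' \to Y$, after shrinking.
By flat base change it stays nontrivial on $Y_\Omega \simeq B\Aut(y)$ for every algebraically closed $\Omega \supseteq K$.
This says that $\Aut(y)$ fixes no $\Omega$-point of the fibre.
\end{proof}

\begin{prop}\label{prop:linred}
If $U$ is not acyclic, there is a representable morphism $Y \to U$ with $Y$ persistent and $G_Y$ linearly reductive.
\end{prop}
\begin{proof}
Start from a persistent closed substack $Y_0 \subseteq U$.
If $G_{Y_n}$ is not linearly reductive, Lemmas~\ref{lem:generic}(ii), \ref{lem:covers}(ii) and~\ref{lem:persist}(iii) give a dominant representable morphism $Y_{n+1} \to Y_n$, with $Y_{n+1}$ persistent, which strictly decreases the generic stabilizer.
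Suppose this never stops.
Choose compatible geometric generic points of the $Y_n$, with values in an increasing sequence of algebraically closed fields with union $\Omega$.
Their stabilizers form an infinite strictly decreasing chain of closed subschemes of the noetherian scheme $G_{Y_0} \otimes \Omega$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Otherwise take $Y$ as in Proposition~\ref{prop:linred}.
By Lemma~\ref{lem:generic}(i), the subgroup $G_Y$ violates $(\mathrm{L}_\cT)$.
\end{proof}

\subsection{Optimality}

\begin{prop}\label{prop:genuine}
For genuine $\SH$, the converse of Theorem~\ref{thm:acyclic} holds.
\end{prop}
\begin{proof}
Scalloped stacks have affine stabilizers.
Let $H \subseteq \Aut(x)$ be a linearly reductive subgroup, over an algebraically closed field $\Omega$, with $E_x^H = 0$ for all $E \in \Sigma$.
Any monomial restricts on $BH$ to $e(V)$ for a representation with $V^H = 0$.

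The functor $S \mapsto S^H$ takes smooth $H$-schemes to smooth schemes \cite[Prop.~A.8.10]{CGP}.
It preserves products, Nisnevich squares and, by linear reductivity, affine bundles.
It sends the Thom space of a representation to that of its invariants.
By the construction of $\SH^H(\Omega)$ \cite[\S 6]{HoyoisSix}, it therefore induces a symmetric monoidal exact functor $\SH^H(\Omega) \to \SH(\Omega)$, the geometric fixed points.
This sends $e(V)$ to $e(V^H) = \id_\un$.
So no monomial is null on $U$.
\end{proof}

\subsection{Equivariant concentration}\label{ssec:equi}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $x \notin Z$ be an $\Omega$-valued geometric point and $H \subseteq \Aut_{[X/G]}(x)$ a linearly reductive subgroup.
Its image $H' \subsetneq G_\Omega$ is linearly reductive, so $G_\Omega/H'$ is affine by Matsushima's criterion \cite[Thm.~12.15]{Alper}.
Hence $\cO(G_\Omega)^{H'} \ne \Omega$.
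Since $\cO(G)$ is the direct sum of $k$ and of members of $\Sigma$, one of the latter has nonzero $H'$-invariants.
Now apply Theorem~\ref{thm:A}.
\end{proof}

\section{Oriented weaves}

In this section $\D$ is oriented, satisfies (PB2), and is defined on the stacks $W \times BA$ with $W$ an affine scheme and $A$ a diagonalizable group.
We assume that $U$ has affine stabilizers.

\subsection{Reduction to diagonalizable subgroups}

\begin{defn}\label{defn:essential}
Let $A$ be a diagonalizable $k$-group and $K/k$ a field extension.
We say that $A$ is \emph{essential over $K$} if, for every finitely generated $k$-subalgebra $S \subseteq K$, no product $c_1(\chi_1) \cdots c_1(\chi_m)$, with $m \ge 0$ and all characters $\chi_j$ nontrivial, vanishes on $BA_S$.
\end{defn}

\begin{prop}\label{prop:diag}
Let $\Sigma$ be as in Sect.~\ref{sec:setup}, and suppose that $U$ is not acyclic.
Then there is a representable morphism $W \times BA \to U$ with persistent source, where $W$ is an integral affine scheme and $A$ is essential over $k(W)$.
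\end{prop}
\begin{proof}
Shrinking a persistent closed substack of $U$, we get a persistent $[P/\GL_n]$ with $P$ quasi-affine \cite[Prop.~2.6]{HR}.
Let $T \subseteq \GL_n$ be the diagonal torus.
The morphism $[P/T] \to [P/\GL_n]$ is a composite of affine and projective bundles, so $[P/T]$ is not acyclic.
Take a persistent closed substack of it.
By Thomason's generic slice theorem \cite[Prop.~4.10]{Thomason}, this shrinks to $W \times BA$ with $W$ integral affine and $A \subseteq T$.
Among all representable morphisms to $U$ from persistent stacks of this form, choose one with $A \subseteq T$ minimal.

Suppose that $A$ is not essential over $k(W)$.
After shrinking $W$, a product $\prod_j c_1(\chi_j)$ vanishes on $W \times BA$.
By Lemma~\ref{lem:covers}(iv), there is then a nontrivial character $\chi$ such that $W \times [\Gm/A]$ is not acyclic, where $A$ acts through $\chi$.
Now $[\Gm/A] = [T_1/T]$ for the split torus $T_1 = T \times^A \Gm$, on which $T$ acts through a homomorphism with kernel $\ker\chi$.
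The image is a direct factor of $T_1$, so $[\Gm/A] \simeq T_2 \times B\ker\chi$ for a torus $T_2$.
A persistent closed substack of $W \times T_2 \times B\ker\chi$ has the form $W' \times B\ker\chi$.
This contradicts minimality.
\end{proof}

\begin{thm}\label{thm:oriented}
Let $\Sigma$ be a set of vector bundles.
Then $U$ is acyclic if and only if, for every field-valued point $x \in U(K)$ and every $A$ essential over $K$ with an embedding $A_K \subseteq \Aut(x)$, some $E \in \Sigma$ has $E_x^A \neq 0$.
\end{thm}
\begin{proof}
If $U$ is not acyclic, Proposition~\ref{prop:diag} and Lemma~\ref{lem:generic}(i) give a subgroup violating the condition.
Conversely, let $A_K \subseteq \Aut(x)$ violate it, and let $E_1, \ldots, E_m \in \Sigma$.
The morphism $BA_K \to U$ spreads out to $BA_S \to U$ for a finitely generated $S \subseteq K$.
Enlarging $S$, each $E_j$ becomes a sum of nontrivial characters on $BA_S$.
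Since $A$ is essential, $\bigotimes_j e(E_j)$ is not null there.
\end{proof}

\subsection{Essential groups}

Together with Theorem~\ref{thm:oriented}, the following proves the oriented cases of Theorem~\ref{thm:C}.

\begin{prop}\label{prop:essential}
For each oriented weave in Theorem~\ref{thm:C} and every $K$, the groups essential over $K$ are the test groups listed there.
\end{prop}
\begin{proof}
A relation on $BA_k$ pulls back to every $BA_S$, and a relation on $BA_S$ specializes to $BA_{k'}$ for a finite extension $k'/k$.
So it suffices to decide, independently of $k'$, whether there is a relation on $BA_{k'}$.
Write the character group of $A$ as $M = \bigoplus_{j=1}^r \Z/n_j$, with $n_j \geq 0$.

Let $R$ be one of $\oH\Lambda$, $\KGL$, $\MGL$.
Then $R^{2n+i,n}(k') = 0$ for $i > 0$, and $R_* = R^{2*,*}(k')$ is respectively $\Lambda$, $\Z[\beta^{\pm1}]$, or the Lazard ring.
For $\MGL$ this follows from the Hopkins--Morel isomorphism $\MGL/(a_1, a_2, \ldots) \simeq \oH\Z$ as in \cite[\S 8]{HoyoisHM}.\footnote{This isomorphism is proven in \cite{HoyoisHM} with the exponential characteristic inverted, and in general in the preprint \cite{BH26}. We need the latter only for the necessity of the test groups with $\ell = \chr(k)$ in the rows $\MGL$ and $\SH$.}
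The same vanishing holds on $B\Gm^r$ by the projective bundle formula.
The morphism $BA \to B\Gm^r$ is an iterated $\Gm$-bundle, and each Gysin sequence preserves the vanishing and divides $R^{2*,*}$ by the Euler class.
Thus
\begin{equation}\label{eq:BA}
R^{2*,*}(BA_{k'}) \simeq R_*[[t_1, \ldots, t_r]]/([n_1](t_1), \ldots, [n_r](t_r)),
\end{equation}
where power series are taken in the graded sense and $[n]$ refers to the formal group law.

\emph{Ordinary coefficients.}
For $\oH\Lambda$, the ring \eqref{eq:BA} is $\Sym_\Lambda(M \otimes \Lambda)$.
There is no relation if and only if some prime ideal avoids $M \smallsetminus 0$.
In that case $M$ embeds additively in a field which is a $\Lambda$-algebra.
So either $M$ is free and $\Lambda \otimes \Q \ne 0$, or $\ell M = 0$ for some $\ell \notin \Lambda^\times$.
Conversely, in these cases $M$ embeds in the domain $\Sym_\kappa(M \otimes \kappa)$ for a suitable residue field $\kappa$ of $\Lambda$.

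For Betti, \'etale and adic sheaves, the Chern classes define a ring map from $\Sym_\Lambda(M \otimes \Lambda)$ to cohomology, so the same relations hold.
For the listed groups there are none, since over $\overline k$ the polynomial rings $\Lambda[t_1, \ldots, t_r]$ and $(\Lambda/\ell)[t_1, \ldots, t_r]$ embed in $\oH^*(B\Gm^r; \Lambda)$ and $\oH^*(B\mu_\ell^r; \Lambda/\ell)$, respectively.

\emph{Genuine K-theory.}
Here the ring is $\Z[M][\beta^{\pm 1}]$, and $c_1(\chi)$ is a unit multiple of $1 - \chi$.
If $M_{\mathrm{tors}}$ is cyclic, an embedding $M \subseteq \C^\times$ shows that there is no relation.
Otherwise $M$ contains a subgroup $(\Z/\ell)^2$.
The product of $1-\chi$ over its nontrivial elements is zero, because no complex character of this subgroup is injective.

\emph{Two primes.}
Suppose that $M$ has elements of distinct prime orders $\ell$ and $\ell'$, with Chern classes $x$ and $y$ in \eqref{eq:BA}.
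Then $x\,u(x) = 0 = y\,v(y)$ for power series with $u(0) = \ell$ and $v(0) = \ell'$.
Some integral combination of $u(x)$ and $v(y)$ is a unit, so $xy = 0$.
For $\KGL$ and $\MGL$ we may therefore assume that $M_{\mathrm{tors}}$ is an $\ell$-group.

\emph{K-theory.}
In degree zero, \eqref{eq:BA} is the completion of $\Z[M]$ at the augmentation ideal.
If $M_{\mathrm{tors}}$ is not cyclic, we have the relation found above.
If $M = \Z/\ell^a \oplus \Z^s$, the completion maps to the domain $\Z_\ell[\zeta_{\ell^a}][[t_1, \ldots, t_s]]$, injectively on $M$, so there is no relation.

\emph{Cobordism.}
Finitely many nontrivial characters stay nontrivial in $M/\ell^a M$ for $a \gg 0$, so we may assume that $M$ is a finite $\ell$-group.
Choose a formal group law over $\Z_\ell$ of height $h \ge r$.
Its torsion points over $\overline\Q_\ell$ form a group $(\Q_\ell/\Z_\ell)^h$, in which we embed $M$.
Evaluation at these points is a ring map from \eqref{eq:BA} to a finite extension of $\Q_\ell$, and it is nonzero on $c_1(\chi)$ for every nontrivial $\chi$.
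\end{proof}

\subsection{Smith theory}\label{ssec:smith}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Theorem~\ref{thm:C}, it suffices to show that $x$ is a homotopy fixed point if and only if $\Aut_{[X/G]}(x)$ contains a test group $A$ on which every member of $\Sigma$ is nontrivial.
The image of a section is such a group.
Conversely, given $A$, the character group $(\Z/\ell)^r$ of $G$ injects into that of $A$.
Hence $A \simeq \mu_\ell^s$, the injection splits, and we obtain a section.
\end{proof}

\section{Motivic spectra}

Let $\D = \SH$, lisse-extended.
The remaining case of Theorem~\ref{thm:C} is:

\begin{thm}\label{thm:sphere}
Let $U$ have affine stabilizers and let $\Sigma$ be a set of vector bundles.
Then $U$ is acyclic if and only if $(\mathrm{L}_\cT)$ holds for the class of groups that are $\ell$-toral for some prime $\ell$.
\end{thm}

\subsection{Transfers}

We use the following facts.
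Inverse images to field-valued points are jointly conservative on $\SH$ \cite[Prop.~B.3]{Norms}.
Over a field $F$, the endomorphism ring of $\un$ is the Grothendieck--Witt ring $\GW(F)$, by Morel's theorem (see \cite[Thm.~10.12]{Norms}).
An element of $\GW(F)$ whose rank and signatures all vanish is nilpotent.
The Euler characteristic of a finite \'etale $F$-scheme is its trace form \cite[Thm.~1.9]{HoyoisTrace}, whose rank is the degree and whose signature at an ordering is the number of points over the real closure.

If $f_\sharp\un$ is dualizable, its Euler characteristic $\theta_f : \un \to \un$ factors through $f_\sharp\un \otimes (f_\sharp \un)^\vee$.
A finite family of such morphisms $f$ is therefore a cover as soon as some integral combination of the $\theta_f$ is a unit at every field-valued point.

The next lemma is a variant of Dress induction \cite{Dress}.

\begin{lem}\label{lem:dress}
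Let $\epsilon : \Pi \to \Z/2$ be a homomorphism of finite groups, and let $I$ consist of $1$ and the involutions outside $\ker\epsilon$.
There are integers $a_Q$, indexed by the subgroups $Q$ for which $Q \cap \ker\epsilon$ has prime power order, such that $\sum_Q a_Q |(\Pi/Q)^\sigma| = 1$ for all $\sigma \in I$.
\end{lem}
\begin{proof}
Counting fixed points maps the Burnside ring of $\Pi$ onto a subring $B \subseteq \Z^I$.
The sets $\Pi/Q$ in question span an ideal of $B$, and we must show that it is the unit ideal.
Since $\Z^I$ is finite over $B$, it suffices to find, for each $\sigma \in I$ and each prime $\ell$, a subgroup $Q$ as above with $|(\Pi/Q)^\sigma|$ prime to $\ell$.
If $\sigma = 1$ or $\ell = 2$, take a Sylow $\ell$-subgroup.
Otherwise take $Q = \langle\sigma\rangle \times P$, where $P$ is a Sylow $\ell$-subgroup of the centralizer $C$ of $\sigma$.
Then $Q \cap \ker\epsilon = P$.
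As $\sigma$ is the only involution in $Q$, we have $(\Pi/Q)^\sigma = C/Q$.
\end{proof}

\begin{prop}\label{prop:toral}
If $U$ is not acyclic, there are representable $Y \to U$ with $Y$ persistent, and a morphism $Y \to B\Pi$ with $\Pi$ a finite group, such that $H = G_Y$ has the following properties:
$H^0$ is diagonalizable, $H/H^0$ is an $\ell$-group for a prime $\ell \ne \chr(k)$, and $H \to \Pi$ has kernel $H^0$.
\end{prop}
\begin{proof}
We first find a persistent $Y$ with $H^0$ diagonalizable and $H/H^0$ of order invertible in $k$.
In positive characteristic this is Proposition~\ref{prop:linred} together with Nagata's classification of affine linearly reductive groups \cite[IV, \S 3, Thm.~3.6]{DG}.
In characteristic zero, start from a persistent $[P/\GL_n]$ as in Proposition~\ref{prop:diag}, and let $N$ be the normalizer of the diagonal torus.
Over any scheme, $f : [P/N] \to [P/\GL_n]$ is Zariski-locally trivial with fibre $\GL_n/N$.
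So $f_\sharp\un$ is dualizable \cite[Thm.~3.2.1]{EK}, and $\theta_f$ is a unit by the theorem of Levine and Ananyevskiy that $\GL_n/N$ has invertible Euler characteristic (see \cite{Ananyevskiy}).
Thus $f$ is a cover, and we take for $Y$ a persistent closed substack of $[P/N]$.

The gerbe $Y_K$ is smooth, so $Y_{K'} \simeq B\mathcal{H}$ for a finite separable extension $K'/K$.
The composite $B\mathcal{H}^0 \to B\mathcal{H} \to Y_K$ is finite \'etale, of degree $m$ say, and $H$ acts on its geometric fibre with kernel $H^0$.
After shrinking, it is classified by a morphism $Y \to BS_m$.
Put $\Pi = S_m \times \Z/2$, with projection $\epsilon$ to $\Z/2$.
Define the second component of $Y \to B\Pi$ by the torsor of square roots of $-1$ if $\chr(k) = 0$, and by the trivial torsor otherwise.
Then $H$ maps to $\ker\epsilon$.

Consider the finite \'etale morphisms $f_Q : Y_Q := Y \times_{B\Pi} BQ \to Y$, and set $\theta = \sum a_Q \theta_{f_Q}$ as in Lemma~\ref{lem:dress}.
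At a point $\Spec F \to Y$, each ordering of $F$ determines an involution of $\Pi$ outside $\ker\epsilon$, up to conjugacy.
So $\theta$ has rank $1$ and all signatures $1$ in $\GW(F)$, and is a unit.
Hence the $f_Q$ form a cover, and some $Y_Q$ has a persistent closed substack dominating $Y$.
Its generic stabilizer is the preimage in $H$ of a conjugate of $Q$, so it has the required properties.
\end{proof}

\subsection{Sufficiency}

Assume $(\mathrm{L}_\cT)$, suppose that $U$ is not acyclic, and take $Y$, $H$ and $\Pi$ as in Proposition~\ref{prop:toral}.
In characteristic zero $H$ is $\ell$-toral, which contradicts Lemma~\ref{lem:generic}(i).

Let $\chr(k) = p > 0$.
Then $H^0$ is $p$-toral and $H_{\mathrm{red}}$ is $\ell$-toral; we use each in turn.
Let $Q \subseteq \Pi$ be a Sylow $p$-subgroup.
The morphism $f : Y_Q \to Y$ has degree prime to $p$, and the stabilizers of $Y_Q$ over the generic point are equal to $H^0$.
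By $(\mathrm{L}_\cT)$ and Lemmas~\ref{lem:generic}(i) and~\ref{lem:persist}(ii), we may shrink $Y$ so that $Y_Q$ is acyclic.
Then $L_\Sigma f_\sharp \un = 0$.

Next choose $E \in \Sigma$, of rank $n$ say, with a nonzero $H_{\mathrm{red}}$-invariant vector $v$.
For a power $q$ of $p$, let $E \to E^{(q)}$ be the relative Frobenius over $Y$.
The coordinates of the function $h \mapsto hv - v$ on $H$ are nilpotent, so the image of $v$ in $E^{(q)}$ is $H$-invariant for $q \gg 0$.
Shrinking again, we may assume that $e(E^{(q)})$ is null.
Frobenius induces a morphism
\[ \phi : \Th(E) \to \Th(E^{(q)}), \qquad \phi \circ e(E) \simeq e(E^{(q)}). \]
At a point $\Spec F \to Y$, a trivialization of $E$ identifies $\phi$ with an element of $\GW(F)$ of rank $q^n$.
Since $F$ has no orderings and $\theta_f$ has rank prime to $p$, the elements $\phi$ and $\theta_f$ generate the unit ideal.
So do their squares, both of which annihilate $\Cofib(\phi) \otimes \Cofib(\theta_f)$.
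This object therefore vanishes at every point, hence on $Y$.

Thus $\theta_f$ acts invertibly on $\Cofib(\phi)$, which is then a retract of $\Cofib(\phi) \otimes f_\sharp\un \otimes (f_\sharp\un)^\vee$.
It follows that $L_\Sigma \phi$ is invertible.
So $L_\Sigma(\phi \circ e(E))$ is both invertible and null, and $Y$ is acyclic, a contradiction.
\qed

\subsection{Necessity}

Suppose that $U$ is acyclic, and let $H \subseteq \Aut(x)$ be $\ell$-toral over an algebraically closed field $\Omega$.
If $\ell = \chr(k)$, then $H$ is connected and diagonalizable by Nagata's theorem, so it is a test group for $\MGL$.
As $U$ is also acyclic for $\MGL$-modules, that case applies.

Let $\ell \neq \chr(k)$.
There is a finite direct sum $V$ of members of $\Sigma$ with $e(V)$ null, and it suffices to show that $V^H \ne 0$.
Suppose that $V^H = 0$.
The group $H^0(\Omega)/H^0[\ell^\infty]$ is uniquely $\ell$-divisible, so $H(\Omega)$ contains an extension of $H/H^0$ by $H^0[\ell^\infty]$.
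This is a Zariski dense, locally finite $\ell$-group.
Hence $V^P = 0$ for some finite $\ell$-subgroup $P \subseteq H$.
Restricting to $x$, we see that $\Sigma^\infty_+ V^\circ \to \un$ has a section in the category of objects of $\SH(\Omega)$ with $P$-action.

For a scheme $S$ put $\mathcal{E}(S) = \varprojlim_n R\Gamma(S_{\text{\'et}}, \tau_{\le n}(\bS/\ell^n))$, where $\bS$ is the sphere spectrum.
By Bachmann's rigidity theorem \cite{Bachmann}, on smooth $\Omega$-varieties $\mathcal{E}$ is represented in $\SH(\Omega)$, namely by the $\ell$-completed \'etale sphere.
Therefore $\bS^\wedge_\ell \to \mathcal{E}(V^\circ)$ has a $P$-equivariant retraction.

Let $\cO = \overline\Q$ in characteristic zero and $\cO = W(\overline{\mathbf{F}}_p)$ in characteristic $p$, and choose ring maps $\Omega \leftarrow \cO \to \C$.
As $|P|$ is invertible, $V$ descends to a free $\cO$-module $V_\cO$ with $P$-action and no invariants.
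The equivariant morphisms $V^\circ \to V_\cO^\circ \leftarrow V_\C^\circ$ induce isomorphisms on \'etale cohomology modulo $\ell$, hence on $\mathcal{E}$.
By comparison with singular cohomology, $\mathcal{E}(V^\circ)$ is equivariantly the spectrum of maps from the unit sphere of $V_\C$ to $\bS^\wedge_\ell$.
The retraction then says that the topological Euler class $e : S^0 \to S^{V_\C}$ vanishes in the $\ell$-completed homotopy fixed points of $S^{V_\C}$.

By the Segal conjecture, proven by Carlsson \cite{Carlsson}, the map $\cF^P \to \cF^{hP}$ is an $\ell$-adic equivalence for every finite genuine $P$-spectrum $\cF$.
So $e$ vanishes in $\pi_0$ of the $\ell$-completion of $(S^{V_\C})^P$.
But the map to the geometric fixed points $\Phi^P S^{V_\C} = \bS$ sends $e$ to $1 \in \Z_\ell$.
This contradiction completes the proof of Theorem~\ref{thm:sphere}.
\qed

\section{Arbitrary cohomology classes}\label{sec:arbitrary}

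Let $k$ be perfect, of exponential characteristic $c$.
For a lisse-extended theory, a class vanishing on $Y_K$ need not visibly vanish on an open of $Y$, because the cohomology of $Y$ is an infinite limit.
We show that a fixed power of it does.

\subsection{Generic nilpotence}

The following holds both in $\SH$ and in $\SH[1/c]$.

\begin{lem}\label{lem:nilp}
Let $W$ be a smooth integral $k$-scheme of dimension $d$, with function field $K$.
Let $N \in \SH(k)$, and let $\cM \in \SH(W)$ be a sequential colimit of dualizable objects $\cM_n$.
If $u : \cM \to N_W$ is null over $K$, then $u^{\otimes(2d+2)}$ is null.
\end{lem}
\begin{proof}
Suppose first that $\cM$ is dualizable, and regard $u$ as a morphism $\un \to \cF := \cM^\vee \otimes N_W$.
We claim that $u$ is null on a nonempty open of every integral closed subscheme $C \subseteq W$.
For $C = W$ this holds by continuity, and we induct on the codimension.
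Near its generic point, $C$ is a smooth principal divisor $i : C \to C'$ in a smooth integral subscheme $C' \subseteq W$.
By induction we may shrink around this point so that $u$ is null on $C' \smallsetminus C$.
Then $u|_{C'}$ factors through $i_*i^!\cF$, so $u|_C$ factors through $i^!\cF \to i^*\cF$.
Since $N$ comes from $k$ and $\cM$ is dualizable, relative purity identifies this last morphism with multiplication by the Euler class of the normal bundle \cite[\S\S 4.2--4.3]{DJK}.
That bundle is trivial, which proves the claim.

Hence there are closed subsets $W = W_d \supseteq \cdots \supseteq W_{-1} = \varnothing$ such that $u$ is null on each $W_j \smallsetminus W_{j-1}$.
If a morphism $u'$ out of $\un$ is null on a closed subscheme $i$, and another such morphism $u''$ is null on the complement, then $u' \otimes u''$ is null.
Indeed, $u''$ factors through $i_*\un$, and $u' \otimes i_*\un \simeq i_*i^*u'$.
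Thus $u^{\otimes(d+1)}$ is null.

In general, write $v : \cM' \to N'$ for $u^{\otimes(d+1)}$.
Its source is the colimit of the compact objects $\cM'_n = \cM_n^{\otimes(d+1)}$, and $v$ is null on each of them by the above.
We finish with the usual argument for phantom maps.
The morphism $v \otimes \id : \cM' \otimes \cM' \to N' \otimes \cM'$ is null on each $\cM'_n \otimes \cM'_n$, so it factors through $\bigoplus_n (\cM'_n \otimes \cM'_n)[1]$.
By compactness, each summand maps through some $N' \otimes \cM'_m$, on which $\id \otimes v$ is null.
So $v \otimes v$ is null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}

By Lemmas~\ref{lem:monomial} and~\ref{lem:conc}, (i) implies (ii).
Also (ii) implies (iii), since $BA \to U$ factors through a residual gerbe.
Suppose that $U$ is not acyclic, and assume (iii) if $R$ is oriented and (ii) otherwise.
We claim that there is a persistent $Y = [P/G]$ over $U$, with a morphism to a smooth integral scheme $W$, such that:
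\begin{enumerate}[label=(\alph*)]
\item $G$ is $\GL_n$ or a split torus, and $P$ is a smooth $W$-scheme with $\Sigma^\infty_+ P$ dualizable over $W$;
\item some monomial $s$ vanishes on the generic fibre $Y_K$.
\end{enumerate}
If $R$ is oriented, take $Y = W \times BA$ from Proposition~\ref{prop:diag}, with $W$ shrunk to be smooth.
Here $G = T$ and $P = W \times T/A$, and $T/A$ is a split torus.
Otherwise we work in $\SH[1/c]$.
Shrink a persistent closed substack of $U$ until it is both a quotient $[P/\GL_n]$ with $P$ quasi-affine and a gerbe over a smooth $W$.
Then $P$ is smooth over $W$.
Its suspension spectrum is dualizable over $K$ by \cite[Thm.~3.2.1]{EK}, hence over a nonempty open of $W$ by continuity.

Since $G$-torsors over schemes are Zariski-locally trivial, cohomology satisfies descent along $P \to Y$, and likewise along $P_K \to Y_K$.
So $s$ is a morphism $\cM \to \Sigma^{a,b}R_W$, null over $K$, where $\cM$ is the realization of the semisimplicial object $\Sigma^\infty_+(P \times G^\bullet)$ of $\SH(W)$.
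The skeleta of $\cM$ are dualizable, because $\Sigma^\infty_+ G$ is.
Each power $s^m$ factors through $s^{\otimes m}$, by way of the diagonal of $\cM$ and the multiplication of $R$.
By Lemma~\ref{lem:nilp}, $s$ is nilpotent on $Y$, contradicting persistence.
\qed

\subsection{Example: Chow classes}

Geometric points do not suffice in Theorem~\ref{thm:E}: the class of $-1$ in $\oH^{1,1}(\mathbf{R}; \Z/2)$ is not nilpotent, but vanishes over $\C$.
They do suffice in degrees $(2n,n)$, which extends the nilpotence theorem of Quillen and Yagita to stacks:

\begin{cor}
In Theorem~\ref{thm:E}, let $R = \oH\Lambda$ and $\Sigma \subseteq \bigcup_n \oH^{2n,n}(X; \Lambda)$.
Then in \textup{(iii)} it is enough to consider geometric points $x$ and test groups $A$ from the first row of Theorem~\ref{thm:C}.
\end{cor}
\begin{proof}
By \eqref{eq:BA}, the ring $\oH^{2*,*}(BA; \Lambda) = \Sym_\Lambda(M \otimes \Lambda)$ does not depend on the field.
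If no monomial vanishes in it, some prime ideal avoids $\Sigma$.
This prime contains $M_{\mathrm{tors}}$ if its residue characteristic is zero, and $\ell M$ if it is $\ell$.
So no monomial vanishes on the test subgroup with character group $M/M_{\mathrm{tors}}$, respectively $M/\ell M$.
\end{proof}

\end{document}
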